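# Existence and Convergence of Self-Similar Root Approximants

Claude

*Autonomous unpublished manuscript*

**Abstract**

Self-similar root approximants are nested radicals that interpolate between the small-variable and large-variable expansions of a function. Yukalov and Yukalova determined their powers when the large-variable exponents are equidistant, matching the large-variable expansion only. A different rule for the powers is given here. For arbitrary real exponents and coefficients, it yields a unique real solution that reproduces any prescribed number of terms of both expansions. For convergent series with equidistant exponents, these approximants converge geometrically to the sought function on a ray. When levels may be skipped, matched roots can also be made real and uniformly accurate on the whole half-line. The original rule, in contrast, is shown to have no real solution in almost all orders, unless the two expansions have the same step. The results are illustrated by the anharmonic oscillator.

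## 1. Preliminaries

A function is often known only through its expansions at the two ends of its domain, and one wants a single analytical formula joining them. Throughout the paper, $g(x)$ is positive and continuous on $[0,\infty)$, with

$$g(x)\simeq 1+\sum_{n\ge1}a_nx^{\alpha_n}\quad(x\to0),\qquad g(x)\simeq\sum_{n\ge1}b_nx^{\beta_n}\quad(x\to\infty).\tag{1}$$

Here $0<\alpha_1<\alpha_2<\dots\to\infty$ and $\beta_1>\beta_2>\dots\to-\infty$. We assume $b_1>0$, $b_2\neq0$ and $\beta\equiv\beta_1\ne0$. The other coefficients are arbitrary real numbers, and both series may diverge.

A *root approximant* of order $k$ is $g^*=R_k^{n_k}$, where

$$R_1=1+A_1x^{\alpha_1},\qquad R_p=R_{p-1}^{\,n_{p-1}}+A_px^{\alpha_p}.\tag{2}$$

We first recall what is known about choosing its amplitudes $A_p$ and powers $n_p$.

**A. Standard Rule**

The theorem of Yukalov and Yukalova [1] concerns a constant step $\beta_n-\beta_{n+1}=\Delta$. It states that the root is uniquely defined by $k$ large-variable terms if and only if

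$$\alpha_pn_p=\alpha_{p+1}-\Delta\quad(p<k),\qquad\alpha_kn_k=\beta.\tag{3}$$

We call this the *standard rule*; see also the reviews [2,3]. Its derivation takes each new monomial in Eq. (2) to dominate the preceding bracket as $x\to\infty$. The proof compares exponents and does not examine whether the amplitudes are real. The small-variable coefficients are not reproduced.

**B. Iterated and Continued Roots**

Gluzman and Yukalov [4,5] introduced iterated roots, with $n_p=(p+1)/p$, whose amplitudes follow one at a time from the small-variable series. The powers (3) have also been used with the conditions shared between the two ends [2,5]. Good accuracy is reported in low orders, but complex solutions also occur [6,7].

For the related continued roots, convergence was derived in Ref. [8] from Herschfeld's theorem [9]. There the amplitudes are assumed to be nonnegative and bounded, and the limit is not identified with the sought function.

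**C. Powers of Rational Functions**

Sen [10] and Honda [11] match both expansions by fractional powers of polynomials and of rational functions. Two-point Padé approximants are a special case with a developed convergence theory [12]. These forms require the steps of both series to be multiples of a common unit.

This leaves four questions about the roots (2):

(i) Can both expansions always be matched with real parameters, whatever the exponents?

(ii) Do the approximants converge to the sought function?

(iii) Can they be real and accurate on the whole half-line?

(iv) Is the standard rule solvable in high orders?

Sections 2 to 5 treat these questions in turn.

## 2. Subdominant Root Approximants

By inserting zero coefficients, we may assume that the set $\{\alpha_p\}$ is closed under addition. Let $\gamma_1<\gamma_2<\dots$ be all finite sums of the numbers $\beta_1-\beta_n$, $n\ge2$, and put $\alpha_0=\gamma_0=0$. For a constant step, $\gamma_j=j\Delta$. Every real power of $g$ then has a small-variable expansion in the $x^{\alpha_p}$, while

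$$\varphi(x)\equiv\frac1\beta\ln\frac{g(x)}{b_1x^\beta}\simeq\sum_{j\ge1}p_jx^{-\gamma_j}\quad(x\to\infty),\qquad p_1=\frac{b_2}{\beta b_1}.$$

We set $c=b_1^{1/\beta}$ and write $[x^s]f$ for the coefficient of $x^s$ in the expansion of $f$.

**Definition.** A root with real parameters is *regular* on a set if $R_k$, and every $R_p$ with $n_p\ne1$, is positive there. It is of *type* $(m,l)$ if it is regular for all sufficiently small and all sufficiently large $x$, and

$$\frac{g^*}{g}=1+o(x^{\alpha_m})\quad(x\to0),\qquad\frac{g^*}{g}=1+o(x^{-\gamma_l})\quad(x\to\infty).\tag{4}$$

The idea is to make each outer monomial smaller than the preceding bracket at both ends. This carries over to infinity the triangular structure that iterated roots [4] have at zero. Starting from a function $\Phi_0\sim cx$, define

$$\Phi_j=\left(\Phi_{j-1}^{\lambda_j}+\lambda_jc^{\lambda_j}d_j\,x^{\lambda_j-\gamma_j}\right)^{1/\lambda_j},\qquad\lambda_j>\gamma_j.\tag{5}$$

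For $\varphi_j\equiv\ln(\Phi_j/cx)$, this reads

$$\varphi_j=\varphi_{j-1}+\frac1{\lambda_j}\ln\left(1+\lambda_jd_jx^{-\gamma_j}e^{-\lambda_j\varphi_{j-1}}\right).\tag{6}$$

**Lemma 1.** *Let $\varphi_0=o(x^{-\gamma_l})$ as $x\to\infty$. Then $\varphi-\varphi_l=o(x^{-\gamma_l})$ if and only if*

$$d_j=[x^{-\gamma_j}](\varphi-\varphi_{j-1})\qquad(j=1,\dots,l).\tag{7}$$

*The number $d_j$ depends only on $p_1,\dots,p_j$ and $\lambda_1,\dots,\lambda_{j-1}$.*

**Proof.** For any real $d_j$, the argument of the logarithm in Eq. (6) tends to one. The set $\{\gamma_j\}$ is closed under addition. Hence, by induction, each $\varphi_j$ has an expansion in the $x^{-\gamma_i}$ up to $o(x^{-\gamma_l})$, and this expansion does not depend on $\varphi_0$. Step $j$ leaves the coefficients with $i<j$ unchanged and adds $d_j$ to the coefficient with $i=j$. ∎

For instance, $d_1=p_1$, and for a constant step $d_2=p_2+\lambda_1p_1^2/2$.

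**Theorem 1.** *Let $m,l\ge0$ and $k=m+l+2$. Fix $A_{m+1}=D>0$, and put*

$$\lambda_j=\alpha_{m+2+j}+\gamma_j,\qquad N=\gamma_{l+1}/\alpha_{m+1}.$$

*Choose the powers*

$$n_1=\dots=n_m=1,\quad n_{m+1}=-N,\quad n_{m+2+j}=\frac{\lambda_{j+1}}{\lambda_j}\ \ (0\le j<l),\quad n_k=\frac\beta{\lambda_l}.\tag{8}$$

*Then, for any expansions (1), exactly one such root is of type $(m,l)$. Its amplitudes are*

$$A_p=[x^{\alpha_p}]\,g^{-\lambda_0/(N\beta)}\ \ (p\le m),\qquad A_{m+2}=c^{\lambda_0},\qquad A_{m+2+j}=\lambda_jc^{\lambda_j}d_j\ \ (j\ge1),\tag{9}$$

*with $d_j$ given by Eq. (7).*

**Proof.** Write

$$Q\equiv R_{m+1}=1+\sum_{p\le m}A_px^{\alpha_p}+Dx^{\alpha_{m+1}},\qquad\Phi_j\equiv R_{m+2+j}^{1/\lambda_j}.$$

Parametrize the last $l$ amplitudes as in Eq. (9), with the $d_j$ still arbitrary. Then Eq. (5) holds, and

$$\Phi_0=\left(Q^{-N}+A_{m+2}x^{\lambda_0}\right)^{1/\lambda_0},\qquad g^*=\Phi_l^\beta.$$

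As $x\to0$, all brackets tend to one and $g^*=Q^{-N\beta/\lambda_0}+O(x^{\alpha_{m+2}})$. So the first condition (4) is equivalent to the first formula (9).

Now let $x\to\infty$. If $A_{m+2}<0$, the bracket $R_{m+2}$ becomes negative and the root is not regular. If $A_{m+2}=0$, Eq. (5) gives $\Phi_l=o(x)$, contradicting Eq. (4). If $A_{m+2}>0$, the root is regular for large $x$ and $\Phi_l\sim A_{m+2}^{1/\lambda_0}x$. This forces $A_{m+2}=c^{\lambda_0}$. Then

$$\varphi_0=\frac1{\lambda_0}\ln\left(1+Q^{-N}(cx)^{-\lambda_0}\right)=o(x^{-\gamma_{l+1}}),\tag{10}$$

and Lemma 1 determines the remaining amplitudes. ∎

Thus $m+l+1$ conditions are met with $m+l+2$ levels, by a root of the same form as in Ref. [1]. In particular, the powers (3) are necessary only within the regime of dominant monomials considered there.

## 3. Convergence at Large Variable

The degrees $\lambda_j$ grow with $j$, so the nonlinear terms of Eq. (6) could accumulate. We show that a suitable norm of the error nevertheless does not increase.

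**Theorem 2.** *Let $\alpha_p=p\alpha$ and $\gamma_j=j\Delta$, with arbitrary $\alpha,\Delta>0$. Suppose that the large-variable series converges to $g$ for large $x$. Fix $m$ and $D$. There are constants $x_0$ and $C$, independent of $l$, such that the roots of Theorem 1 are regular on $[x_0,\infty)$ and*

$$\left|\ln\frac{g^*(x)}{g(x)}\right|\le C\left(\frac{x_0}x\right)^{(l+1)\Delta}\qquad(x\ge x_0).\tag{11}$$

**Proof.** The function $\varphi$ is analytic in $t=x^{-\Delta}$ near $t=0$ and vanishes there. Also, $\lambda_j=\lambda_0+j(\alpha+\Delta)\le j\lambda_1$ for $j\ge1$. As in a Bürmann–Lagrange expansion, introduce a local coordinate $\xi$ and a function $H(\xi)$ by

$$\xi=te^{-(\alpha+\Delta)\varphi},\qquad H=e^{-\lambda_0\varphi},\qquad\text{so that}\quad t^je^{-\lambda_j\varphi}=\xi^jH.$$

Let $\psi_j$ solve the recursion (6) with $\psi_0=0$. By Lemma 1, the $d_j$ are the same as for $\varphi_j$. Write $\varphi-\psi_j=Hs_j(\xi)$. By Eq. (7), the series $s_{j-1}$ equals $u\equiv d_j\xi^j$ plus terms of higher order. The recursion becomes

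$$s_j=s_{j-1}-u-uZ(a,b),\tag{12}$$

where

$$a=\lambda_jHu,\qquad b=\lambda_jHs_{j-1},\qquad Z(a,b)=\frac{\ln(1+ae^b)}a-1.$$

The function $Z$ is analytic near the origin, and $Z(0,0)=0$.

For $f=\sum f_n\xi^n$, put $|f|_0=\sum|f_n|\rho^n$ and $|f|_1=\sum n|f_n|\rho^n$. Then

$$|fh|_0\le|f|_0|h|_0,\qquad|fh|_1\le|f|_1|h|_0+|f|_0|h|_1.$$

Suppose that $|H|_0,|H|_1\le2$ and $|s_{j-1}|_1\le\eta$. Since $s_{j-1}=O(\xi^j)$, we have $|u|_0\le|s_{j-1}|_0\le\eta/j$. Therefore

$$|a|_0,|b|_0\le2\lambda_1\eta,\qquad|a|_1,|b|_1\le4\lambda_1j\eta.$$

For small $\eta$, the Taylor series of $Z$ gives $|Z|_0\le K\eta$ and $|Z|_1\le Kj\eta$, where $K$ depends only on $\lambda_1$. Because $|u|_0=|u|_1/j$, it follows that $|uZ|_1\le2K\eta|u|_1$. Subtracting $u$ deletes one term of $s_{j-1}$, so Eq. (12) yields

$$|s_j|_1\le|s_{j-1}|_1-(1-2K\eta)|u|_1.$$

Fix a small $\eta$ with $2K\eta\le1$ and $2\lambda_1\eta e^{2\lambda_1\eta}\le1$. Then take $\rho$ so small that $|H|_0,|H|_1\le2$ and $|s_0|_1\le\eta$. By induction, $|s_j|_1\le\eta$ for every $j$.

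Choose $x_1$ such that, for $x\ge x_1$, the local coordinate is valid and $0<\xi\le2t\le\rho/2$. All the series converge absolutely there, and

$$\left|\lambda_jd_jt^je^{-\lambda_j\psi_{j-1}}\right|=|ae^b|\le2^{-j},\qquad|\varphi-\psi_l|\le2\eta(2t/\rho)^{l+1}.\tag{13}$$

It remains to pass from $\psi_l$ to $\varphi_l$. The amplitudes $A_1,\dots,A_m$ are polynomials in $1/N$, so they are bounded uniformly in $l$. After enlarging $x_1$, we have $Q\ge Dx^{\alpha_{m+1}}/2$ and $cx\ge1$ for $x\ge x_1$. Equation (10) then gives

$$0\le\varphi_0\le\lambda_0^{-1}(x_2/x)^{(l+1)\Delta},\qquad x_2=(2/D)^{1/\alpha_{m+1}}.$$

At fixed $x$, step $j$ is the map $v\mapsto\lambda_j^{-1}\ln(e^{\lambda_jv}+\lambda_jd_jt^j)$. By Eq. (13), it is defined for $v\ge\psi_{j-1}$, where its derivative lies between $0$ and $(1-2^{-j})^{-1}$. Hence all the outer brackets are positive, and

$$0\le\varphi_l-\psi_l\le\varphi_0\prod_{j\ge1}(1-2^{-j})^{-1}\le4\varphi_0.$$

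Since $\ln(g^*/g)=\beta(\varphi_l-\varphi)$, the bound (11) follows. ∎

## 4. Uniform Approximation

A bracket in Theorem 1 may still change sign at intermediate $x$. This can be prevented by skipping levels, that is, by setting $A_p=0$ and $n_p=1$ for some $p$. The device resembles the proof of Borel's lemma on functions with a prescribed Taylor series.

Two asymptotic series do not by themselves determine a function at intermediate $x$. We therefore allow this behaviour to be prescribed.

**Definition.** A *guide* is a positive continuous function $f$ on $[0,\infty)$ such that $f(0)=1$, $f\sim b_1x^\beta$ at infinity, and $f^{1/\beta}\ge cx$ everywhere.

The function $\max(1,cx)^\beta$ is always a guide. So is $g$ itself if $g^{1/\beta}\ge cx$, and in that case $b_2/\beta>0$.

**Theorem 3.** *Let $b_2/\beta>0$. For every guide $f$, all $m,l\ge0$ and every $\epsilon>0$, there is a root of type $(m,l)$ that is regular on $[0,\infty)$ and satisfies $|\ln(g^*/f)|\le\epsilon$ there. It is constructed from $f$ and the matched coefficients alone.*

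**Proof.** Put $\Psi=f^{1/\beta}$ and $\delta=\epsilon/(3|\beta|)$. Choose $X$ such that $\Psi<e^\delta cx$ for $x\ge X$.

*Inner levels.* Let $P$ be the expansion of $g^{-1/\beta}$ truncated at $x^{\alpha_m}$. The span of the $x^{\alpha_p}$ with $p>m$ is an algebra that separates points and has $x=0$ as its only common zero. By the Stone–Weierstrass theorem, it approximates $1/\Psi-P$ uniformly on $[0,3X]$. We thus obtain a finite sum $Q_0=P+o(x^{\alpha_m})$ with $|\ln(Q_0\Psi)|<\delta/2$ on $[0,3X]$.

Let $Q=Q_0+(x/2X)^{\alpha_r}$, with $r$ large. The added term is nonnegative, is negligible on $[0,X]$, and exceeds $|Q_0|+\sup\Psi^{-1}$ on $[3X,\infty)$. So $Q\Psi>e^{-\delta}$ everywhere, and $Q\Psi<e^\delta$ on $[0,X]$. Using $cx\le\Psi$ and the choice of $X$, we get

$$e^{-\delta}\Psi\le\max(1/Q,\,cx)\le e^\delta\Psi\qquad(x\ge0).$$

Take $\lambda_0\in\{\alpha_p\}$ larger than $\alpha_r$, $\gamma_l$ and $\delta^{-1}\ln2$, and set

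$$\Phi_0=\left(Q^{-\lambda_0}+(cx)^{\lambda_0}\right)^{1/\lambda_0}.$$

This lies between the above maximum and $2^{1/\lambda_0}$ times it, so $|\ln(\Phi_0/\Psi)|\le2\delta$. Moreover, $\varphi_0>0$ on $(0,\infty)$, and $\varphi_0=o(x^{-\gamma_l})$ at infinity.

*Outer levels.* Apply Eqs. (5) and (7), with $\lambda_j-\gamma_j\in\{\alpha_p\}$ exceeding all exponents used before. By Lemma 1, $d_j$ does not depend on $\lambda_j$. We claim that, for large $\lambda_j$, the new bracket is positive on $[0,\infty)$, while $\varphi_j>0$ and $|\varphi_j-\varphi_{j-1}|\le\delta/l$.

For $j=1$, we have $d_1=p_1>0$. Also,

$$x^{-\gamma_1}e^{-\lambda_1\varphi_0}\le x^{-\gamma_1}e^{-\gamma_1\varphi_0}=(c/\Phi_0)^{\gamma_1}\le C.$$

Hence $0\le\varphi_1-\varphi_0\le\lambda_1^{-1}\ln(1+C\lambda_1d_1)$, which tends to zero as $\lambda_1\to\infty$.

For $j\ge2$, put $t=x^{-\gamma_1}$ and $q=\gamma_j/\gamma_1>1$. The positive continuous ratio $\varphi_{j-1}/\ln(1+t)$ tends to $d_1$ as $x\to\infty$ and to $1/\gamma_1$ as $x\to0$. It is therefore bounded below by some $\theta>0$. We use the elementary bound $\sup_{t>0}t^s(1+t)^{-\lambda}=O(\lambda^{-s})$ for $s>0$. It gives

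$$\lambda_jx^{-\gamma_j}e^{-\lambda_j\varphi_{j-1}}\le\lambda_jt^q(1+t)^{-\theta\lambda_j}=O(\lambda_j^{1-q})$$

uniformly in $x$. For large $\lambda_j$ the bracket is thus positive, and

$$|\varphi_j-\varphi_{j-1}|\le2|d_j|\,t^q(1+t)^{-\theta\lambda_j}=O(\lambda_j^{-q}).$$

Since $\varphi_{j-1}\ge\theta t/(1+t)$, the same inequality gives $|\varphi_j/\varphi_{j-1}-1|=O(\lambda_j^{1-q})$. So $\varphi_j>0$, which proves the claim.

The function $g^*=\Phi_l^\beta$ is a root (2), regular on $[0,\infty)$, and $|\ln(g^*/f)|\le3|\beta|\delta=\epsilon$. At zero, $1/\Phi_l=P+o(x^{\alpha_m})$. At infinity, Lemma 1 applies. So the root is of type $(m,l)$. ∎

The sign conditions disappear if one elementary prefactor is allowed.

**Corollary.** *For every $g$ with the expansions (1), there is a fixed two-level root $w$ with the following property. For all $m,l$ and $\epsilon>0$, there is a root $G$, regular on $[0,\infty)$, such that $g^*=G/w$ satisfies Eq. (4) and $|\ln(g^*/g)|\le\epsilon$ on $[0,\infty)$.*

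**Proof.** Let

$$w=\left((1+x^{\alpha_1})^{(\alpha_2-\gamma_1)/\alpha_1}+x^{\alpha_2}\right)^s\equiv x^{s\alpha_2}(1+h)^s.$$

Here $h>0$, with $h\sim x^{-\alpha_2}$ at zero and $h\sim x^{-\gamma_1}$ at infinity. Hence $\varphi/\ln(1+h)$ is bounded. For large $s$, we therefore have $gw\ge b_1x^{\beta+s\alpha_2}$ and $\beta+s\alpha_2>0$. The second large-variable coefficient of $gw$ is $b_2+sb_1$, which is also positive. Apply Theorem 3 to $gw$, with itself as the guide and with sufficiently many matched terms. ∎

## 5. Breakdown of Standard Rule

We return to the powers (3), with $\alpha_p=p\alpha$ and a constant step $\Delta$. They take the form

$$n_p=1+\frac\sigma p\quad(p<k),\qquad\sigma\equiv1-\frac\Delta\alpha.$$

In high orders, the outermost bracket is close to an exponential $e^y$ in a rescaled variable $y$. If all these powers were equal to one, successive levels would read off the positive numbers $1/j!$. The deviation of the powers from one adds corrections of order $1/k$, which decay only geometrically in $j$ and oscillate in sign. We first calculate these corrections.

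Let $Lf=(f-f(0))/y$, and define

$$Y_j=L^je^y,\qquad W_j=j!\,Y_j=j\int_0^1(1-t)^{j-1}e^{yt}\,dt\qquad(j\ge1).$$

For a real constant $\tau$, put

$$\Lambda(y)=\tau y^2e^y-\sigma\sum_{j\ge1}y^jY_j\ln W_j\equiv\sum_j\mu_j\frac{y^j}{j!}.\tag{14}$$

The Bernoulli numbers are denoted by $B_n$, with $B_1=1/2$. For even $n$ they alternate in sign, and $|B_n|\sim2\,n!/(2\pi)^n$.

**Lemma 2.** *Let $\sigma\ne0$, and let $n$ be the largest even integer below $j$. Then*

$$\mu_j=-\sigma\frac{B_n}n\,(1+o(1))\qquad(j\to\infty).$$

**Proof.** We first show that $W_j$, for $j\ge2$, has no zeros in $|y|\le2\pi$. Results of this kind go back to Pólya [13].

Real $y$ are clearly not zeros. Let $y=a+ib$ with $0<|b|<2\pi$. The weight $(1-t)^{j-1}e^{at}$ is log-concave, so its superlevel sets are intervals $I$ containing a common point $t_0$. The midpoint $t_I$ of each is within $1/4$ of $t_1\equiv t_0/2+1/4$. Thus

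$$\int_I\cos b(t-t_1)\,dt=\frac2b\sin\frac{b|I|}2\,\cos b(t_I-t_1)>0.$$

Integrating over the levels gives $\mathrm{Re}\,(e^{-ibt_1}W_j)>0$. At $y=\pm2\pi i$, the imaginary part of $W_j$ is nonzero, because $(1-t)^{j-1}$ is strictly decreasing.

Since $W_j\to1$ locally uniformly, the terms of Eq. (14) with $j\ge2$ sum to a function analytic in a closed disc of some radius $\rho>2\pi$. Together with $\tau y^2e^y$, they contribute $O(j!\rho^{-j})$ to $\mu_j$, which is negligible.

The remaining term is $-\sigma F$, where $F=(e^y-1)\ln W_1$ and $W_1=(e^y-1)/y$. We have

$$F'-F=\ln W_1+e^y-W_1,\qquad\ln W_1=\sum_{i\ge1}\frac{B_i}i\frac{y^i}{i!}.$$

Consequently,

$$F^{(j)}(0)=\sum_{i=1}^{j-1}\left(\frac{B_i}i+\frac i{i+1}\right),$$

and this sum is dominated by $B_n/n$. ∎

**Theorem 4.** *Let $\alpha_p=p\alpha$ and $\beta_n=\beta-(n-1)\Delta$, with $\Delta\ne\alpha$. Suppose that $|b_n|\le C^{n^2}$ for some $C$. Call an order $k$ solvable if some root with the powers (3) and nonzero amplitudes is regular for large $x$ and reproduces the first $k$ large-variable terms. Then the solvable orders have natural density zero. The same holds if only $\lfloor2\ln k/\ln\ln k\rfloor$ terms are required.*

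The growth condition covers all convergent series and all series that diverge like a power of $n!$.

**Proof.** Put $\varepsilon=1/k$ and $\theta=\alpha p_1\ne0$. Write

$$\alpha\varphi\simeq z+\sum_{i\ge2}\tau_iz^i,\qquad z=\theta x^{-\Delta}.$$

Expanding the logarithm shows that $|\tau_i|\le C^{i^2}$. Here and below, $C$ denotes constants independent of $k$ and $j$. Take $\tau=\tau_2$ in Eq. (14), and set $c_j=(1+\varepsilon\mu_j)/j!$.

*Choice of depth.* The numbers $K_n=\sigma B_n/n$ are positive for the even $n$ in one residue class modulo 4. Along this class, $K_{n+4}/K_n\sim(n/2\pi)^4$. Fix $0<\eta<1/2$, and discard those $k$ for which $|k/K_n-1|\le\eta$ for some such $n$. The discarded orders have upper density at most $4\eta$. As $\eta$ is arbitrary, it suffices to show that every remaining large $k$ is unsolvable.

Choose $n$ in the class with $K_{n-4}<k<K_n$, and put $M=n+1$ and $J=M-6$. Lemma 2 gives

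$$j!\,c_j>\eta/2\quad(j<M),\qquad M!\,c_M<-\eta/2.\tag{15}$$

By Stirling's formula, $M\sim\ln k/\ln\ln k$, and both $J!$ and $M!$ equal $k^{1+o(1)}$. Since $k>K_{n-4}\ge C^{-1}(n-5)!\,(2\pi)^{-n}$, we also have

$$\max_{j<J}\ \varepsilon\,j!\,(2\pi)^{-j}\to0.\tag{16}$$

*Consequence of regularity.* Suppose that a root, regular for large $x$, reproduces $M+1$ terms. Under the rule (3), $R_p\sim A_px^{p\alpha}$ for all $p$. Since no $n_p$ with $p<k$ equals one, all $A_p$ are positive.

Put $T_j=R_{k-j}/(A_{k-j}x^{(k-j)\alpha})$ and $\nu_j=n_{k-j}$. Matching the second term gives $k\theta=A_{k-1}^{\nu_1}/A_k>0$. In the variable $y=kz$, Eq. (2) therefore becomes

$$T_j=1+q_j\,y\,T_{j+1}^{\nu_{j+1}},\qquad q_j>0.$$

Define $S_j=q_0\cdots q_{j-1}T_j^{\nu_j}$ for $j\ge1$. Then $S_M(0)>0$, and

$$S_1=LT_0,\qquad S_{j+1}=L\left[S_j\left(\frac{S_j}{S_j(0)}\right)^{-\sigma/(k-j+\sigma)}\right].\tag{17}$$

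The value $S_M(0)$ depends only on the coefficients of $T_0$ through $y^M$. By the matching condition, we may compute it with

$$T_0=\exp\Big(y+\sum_{i=2}^M\tau_i\varepsilon^{i-1}y^i\Big).$$

*Linearization.* Let $\|f\|$ be the sum of the absolute values of the Taylor coefficients of $f$. This norm is submultiplicative, and $\|Lf\|\le\|f\|$. For $2\le i\le M$, we have $|\tau_i|\le(C^{2M})^{i-1}$, where $C^{2M}=k^{o(1)}$. Therefore

$$\|T_0-e^y-\varepsilon\tau_2y^2e^y\|\le k^{-2+o(1)}.$$

Consider the convex cone $\|S-S(0)\|\le0.9\,S(0)$, $S(0)>0$. On it, $\ln(S/S(0))$ is bounded. The map $\mathcal N(S)=S\ln(S/S(0))$ has a bounded derivative there, and so is Lipschitz. Each $Y_j$ lies in the cone with a uniform margin, because $\|W_j-1\|\le e-2$.

Define $U_1=L(\tau_2y^2e^y)$ and $U_{j+1}=L(U_j-\sigma Y_j\ln W_j)$. Comparison with Eq. (14) gives

$$U_j=L^j\Lambda+\sigma\sum_{i\ge j}y^{i-j}Y_i\ln W_i.$$

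Hence $\|U_j-L^j\Lambda\|\le C/j!$ and, by Lemma 2, $\|U_j\|\le C(2\pi)^{-j}$.

Let $V_j=S_j-Y_j-\varepsilon U_j$. As long as $S_j$ is in the cone, the square bracket in Eq. (17) equals $S_j-\sigma\varepsilon\mathcal N(S_j)+O(j\varepsilon^2)$. Thus

$$\|V_{j+1}\|\le(1+C\varepsilon)\|V_j\|+Cj\varepsilon^2.$$

This recursion keeps $\|V_j\|$ below $2\|V_1\|+CM^2\varepsilon^2\le k^{-2+o(1)}$. By Eq. (16), it follows that $j!\|S_j-Y_j\|=o(1)$ uniformly for $j<J$. So these $S_j$ stay in the cone, and the induction reaches $j=J$. Using $J!=k^{1+o(1)}$, we obtain

$$[y^i]S_j=c_{j+i}+O(k^{-2+o(1)})\qquad(0\le i\le M-j)\tag{18}$$

for $j=J$.

*Last six steps.* By Eq. (15) and Lemma 2, $|c_j|=k^{-1+o(1)}$ for $J\le j\le M$. Suppose that Eq. (18) holds for some $j$ with $J\le j<M$. Then the coefficients of $S_j/S_j(0)$ through order $M-j\le6$ are at most $k^{o(1)}$ in absolute value. Through this order, the power in Eq. (17) is therefore $1+O(k^{-1+o(1)})$, and Eq. (18) follows for $j+1$.

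At $j=M$, we find $S_M(0)=c_M(1+o(1))<0$, a contradiction. ∎

## 6. Examples

**A. Incommensurate Exponents**

Let $\alpha_p=p$ and

$$g(x)=x+b_2x^{1/2}+b_3x^{1-1/\sqrt2}+O(1)\qquad(x\to\infty).$$

Neither the theorem of Ref. [1] nor the forms of Refs. [10,11] cover this expansion. Here $\gamma_1=1/2$, $\gamma_2=1/\sqrt2$ and $\gamma_3=1$. With $m=0$, $l=2$, $D=1$ and $\lambda=4+1/\sqrt2$, Theorem 1 gives

$$g^*(x)=\left(\left(\left((1+x)^{-1}+x^2\right)^{7/4}+\tfrac72b_2x^3\right)^{2\lambda/7}+\lambda b_3x^4\right)^{1/\lambda}.$$

**B. Quartic Anharmonic Oscillator**

Let $g(x)$ be the lowest eigenvalue of $-d^2/dq^2+q^2+xq^4$. By scaling, $g(x)=x^{1/3}E(x^{-2/3})$, where $E(z)$ is the lowest eigenvalue of $-d^2/dq^2+zq^2+q^4$. The function $E$ is analytic at zero [14] and increasing, with $E'(0)=\langle q^2\rangle>0$. Thus $\alpha=1$, $\Delta=2/3$, $b_2>0$ and $g\ge b_1x^{1/3}$.

By Theorem 4, the standard rule is unsolvable for this model in almost all orders. The rule (8) is solvable in every order, and by Theorem 2 it converges geometrically at strong coupling.

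It is known [14,15] that $(g-1)/x$ is a Stieltjes function and that the diagonal Padé approximants $P_n$ of the weak-coupling series converge to $g$ locally uniformly on $[0,\infty)$. By the Stieltjes property, each $P_n$ is bounded there and $1\le P_n\le g$. Hence $f_n=\max(P_n,b_1x^{1/3})$ is a guide. Since $b_1x^{1/3}\le f_n\le g$, we also have $f_n/g\to1$ uniformly on $[0,\infty)$.

Theorem 3, with $m=l=n$ and $\epsilon=1/n$, now yields a sequence of everywhere regular roots. Each is built from finitely many expansion coefficients and matches both series to order $n$. The relative error tends to zero uniformly over all couplings.

**C. Equal Steps**

The condition $\Delta\ne\alpha$ in Theorem 4 cannot be dropped. Let $\Delta=\alpha=1$ and $\Phi=g^{1/\beta}$. The standard rule then gives

$$g^*=\left(1+F_k(x)-F_k(0)\right)^{\beta/k},$$

where $F_k$ is the polynomial part of $\Phi^k$ at infinity, that is, a Faber polynomial [16].

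Suppose that $\Phi$ is analytic on and outside a closed contour $\Gamma$, apart from its pole at infinity. Let $[0,\infty)$ lie outside $\Gamma$, and let $\max_\Gamma|\Phi|\le q\inf_{x\ge0}\Phi$ with $q<1$. The classical formula

$$F_k(x)=\Phi^k(x)+\frac1{2\pi i}\oint_\Gamma\frac{\Phi^k(\zeta)}{\zeta-x}\,d\zeta$$

gives $g^*/g=1+O(q^k/k)$ uniformly on $[0,\infty)$. For $g=\sqrt{1+x+x^2}$, a contour close to the segment joining the branch points allows any $q\in(\sqrt3/2,1)$.

In conclusion, we note the limits of these results. Theorem 2 concerns a ray $x\ge x_0$. Theorem 3 takes its accuracy at intermediate $x$ from the guide and gives no bound on the number of levels. Theorem 4 leaves a set of orders of density zero undecided. None of the theorems compares the accuracy of the two rules in low orders, where the standard one has been used with success.
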